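\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{formula}{Formula}
\newtheorem*{teo*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of the higher Brauer--Kuroda formula for dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract -} {\small In a dihedral extension of number fields of degree $2p$, with $p$ an odd prime, the Lichtenbaum conjecture predicts a relation between the higher $S$-class numbers and the higher regulators of the intermediate fields. Caputo proved this relation algebraically, by expressing both sides through an index of higher units. We give a short proof of both of his formulas. The first comes from the cohomology sequences of two short exact sequences of lattices, and the second from a comparison of volumes in the same sequences. The proof includes the $2$-part and works in degree $2q$ for every odd $q\geq 3$.

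\medskip
\noindent 2020 Mathematics Subject Classification: Primary 19F27, Secondary 11R20, 11R34}

\section{Setting and statement of the results}\label{intro}

The analytic class number formula gives the leading coefficient at $0$ of the zeta function of a number field $E$ in terms of its class group and its units. At $1-m$, for an integer $m\geq 2$, the role of these groups is expected to be played by the motivic cohomology groups
$$H^2(\OO_E^S,\Z(m))\qquad\text{and}\qquad H_E=H^1(\OO_E^S,\Z(m)).$$
Here $S$ is a finite set of places containing the archimedean ones, and $\OO_E^S$ is the ring of $S$-integers. We fix $m$ and omit it from the notation. Let $h_E^S$ be the order of the first group, $w_E$ the order of the torsion subgroup of $H_E$, and $R_E$ the regulator of $H_E$ (see Section \ref{reg}). Lichtenbaum's conjecture says that the leading coefficient of $\zeta_E^S$ at $1-m$ is $\pm h_E^SR_E/w_E$.

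Let $q\geq 3$ be an odd integer and let $L/k$ be a Galois extension of number fields with group
$$D=\langle\tau,\sigma\mid\tau^q=\sigma^2=1,\ \sigma\tau\sigma=\tau^{-1}\rangle .$$
Put $G=\langle\tau\rangle$, $\Delta=D/G$ and $\sigma'=\tau^2\sigma$. Since $q$ is odd, $\sigma$ and $\sigma'$ generate $D$. Let $F$, $K$, $K'$ be the fixed fields of $G$, $\sigma$, $\sigma'$. The fields $K$ and $K'$ are conjugate, so they have the same invariants. From now on $E$ denotes a field between $k$ and $L$, and $S$ is a set of places of $k$, identified with the set of places above it in each $E$. Equivalently, $S$ is a $D$-stable set of places of $L$. In view of the identity $\zeta_L^S(\zeta_k^S)^2=\zeta_F^S(\zeta_K^S)^2$, the conjecture predicts the following result.

\begin{teo*}
For every $m\geq 2$ and every $S$ as above,
$$\frac{h_L^S\,(h_k^S)^2}{h_F^S\,(h_K^S)^2}=\frac{w_L\,w_k^2}{w_F\,w_K^2}\cdot\frac{R_F\,R_K^2}{R_L\,R_k^2}.$$
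\end{teo*}

For $q$ prime this is the main theorem of Caputo \cite{Ca1}, who proved it without $L$-functions. Our aim is a simpler proof of the same kind. The first factor on the right is $1$, by the next lemma (compare \cite[\S1]{Ca1} and \cite[\S2.3]{BS}).

\begin{lemma}\label{tors}
The group $G$ fixes the torsion subgroup $W$ of $H_L$. Hence $w_L=w_F$ and $w_K=w_k$.
\end{lemma}
\begin{proof}
By fact (B) below, $W$ is cyclic and $w_E=|W^{\Gal(L/E)}|$. As $\mathrm{Aut}(W)$ is abelian, the commutator subgroup $G$ of $D$ acts trivially on $W$.
\end{proof}

As in \cite{Ca1}, the theorem is then the combination of two finer statements. We write all modules additively, regard $H_E$ as a subgroup of $H_L$, and denote the quotient by torsion with a bar. Set\footnote{This is the index $u_m$ of \cite[\S3]{Ca1}. In the introduction of the 2010 arXiv version its denominator is misprinted, with $F$ in place of $L$.}
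$$\alpha=\rk H_F-\rk H_k,\qquad u=\frac{(H_L:H_F+H_K+H_{K'})\,\bigl((\overline{H_F})^{\Delta}:\overline{H_k}\bigr)}{\bigl((\overline{H_L})^{D}:\overline{H_k}\bigr)}.$$

\begin{formula}\label{one}
$\displaystyle\quad\frac{h_L^S\,(h_k^S)^2}{h_F^S\,(h_K^S)^2}=q^{-\alpha}u$.
\end{formula}

\begin{formula}\label{two}
$\displaystyle\quad\frac{R_F\,R_K^2}{R_L\,R_k^2}=q^{-\alpha}u$.
\end{formula}

We shall also see that $u$ involves only primes dividing $q$, so that it is a power of $q$ when $q$ is prime.

\medskip
In \cite{Ca1}, Formula \ref{one} rests on descent and codescent theorems for $H^2$, on a long computation of Tate cohomology groups in terms of indices, and on an induction theorem for Mackey functors. Formula \ref{two} rests on regulator constants and on an index formula of Bartel \cite{Ba}. For arbitrary Galois groups, Burns \cite{Bu} later proved that the Bloch--Kato conjecture on special values is compatible with Artin formalism. Bartel and de Smit \cite{BS} combined his theorem with regulator constants to obtain index formulas for $K$-groups, up to powers of $2$. More recently, Caputo \cite{Ca2} expressed the regulator constants of $D$ through Tate cohomology for all odd $q$, and sketched an application to $K$-groups. For ordinary class numbers in dihedral extensions, see \cite{HK}, \cite{Le} and \cite{CN}.

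None of these results is needed here. We observe that $u$ is the order of the cokernel, divided by the order of the kernel, of the map
$$H_F/H_k\longrightarrow H_L/(H_K+H_{K'}).$$
The same map makes sense for every $D$-module, and for $\Z[D]$ it is multiplication by $q$ on $\Z$. Both formulas come from this fact. For the first, we form the sum and the quotient in $\Z[D]$ \emph{before} taking Galois cohomology, so that the class number ratio can be read off from two long exact sequences. For the second, we compare $H_L$ with the lattice that normalizes the regulator, which is projective once $2$ is inverted.

Several of the ingredients are old. Passing from maps of permutation modules to class number relations is the method of de Smit \cite{dS1,dS2}. Measuring a map by its kernel and cokernel, and comparing units with a lattice built from the archimedean places, are familiar from Tate \cite[Chapter II, \S6]{Ta}. An index equivalent to ours occurs in \cite[Theorem K]{BS}. For $M=\Z[D]$, the sequences (\ref{seq}) below splice to the augmented cochain complex of a $2q$-gon, the Coxeter complex of $D$. Four-term sequences of permutation modules were applied to the Galois cohomology of dihedral extensions by Positselski \cite{Po}. Finally, the congruence (\ref{cong}) is a form of a lemma in \cite{Le}, and Lemmas \ref{split} and \ref{change} have counterparts in \cite[\S2]{CN} and \cite[\S2]{Ca1} respectively.

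\medskip
\noindent\emph{Notation and standard results.} If a homomorphism $f$ of abelian groups has finite kernel and cokernel, we put $\ind(f)=|\Coker f|/|\Ker f|$. This is multiplicative under composition. We write $N_G,N_D\in\Z[D]$ for the sums of the elements of $G$ and of $D$; both are central. Apart from Borel's theorem, which is needed to define $R_E$, we use the following standard facts. For (A)--(C) see the surveys \cite{Ko} and \cite{Ka}.

\begin{itemize}
\item[(A)] The group $H_E$ is finitely generated and independent of $S$, and $h_E^S$ is finite. For $j=1,2$ and every prime $\ell$ there is an isomorphism, natural in $E$,
$$H^j(\OO_E^S,\Z(m))\otimes\Z_\ell\cong H^j_{\text{\'et}}(\OO_E^S[1/\ell],\Z_\ell(m)).$$

\item[(B)] Restriction identifies $H_E$ with $H_L^{\Gal(L/E)}$, and the torsion subgroup of $H_E$ is the cyclic group $H^0(E,\Q/\Z(m))$. Both assertions follow from (A), because $H^0(L,\Z_\ell(m))=0$.

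\item[(C)] If $S\subseteq T$, then $h_E^T=h_E^S\prod_w(\mathrm{N}w^{m-1}-1)$, where $w$ runs over the primes of $E$ above $T\smallsetminus S$ and $\mathrm{N}w$ is the order of the residue field. This comes from the localization sequence \cite{So}. It includes the $2$-part, since \'etale $H^3$ depends only on the real places \cite[\S8.6]{NSW}.

\item[(D)] Let $S$ contain the primes above $\ell$, and let $\Gamma_E$ be the Galois group of the maximal extension of $E$ unramified outside $S$. The \'etale groups in (A) are then the continuous cohomology groups $H^j(\Gamma_E,\Z_\ell(m))$. If $\ell$ is odd, $H^3(\Gamma_E,-)$ vanishes on finitely generated $\Z_\ell$-modules with continuous action \cite[\S\S2.7, 8.3]{NSW}.
\end{itemize}

\section{Higher class numbers and the unit index}\label{class}

This section is devoted to Formula \ref{one}. For a left $D$-module $M$, put
$$M_E=M^{\Gal(L/E)},\qquad M_0=M_K+M_{K'},$$
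and let
$$f_M:M_F/M_k\longrightarrow M/M_0$$
be the map induced by inclusion. These constructions commute with direct sums and with flat extension of scalars. By (B), $M_E=H_E$ when $M=H_L$. Since $\sigma$ and $\sigma'$ generate $D$, we have $M_K\cap M_{K'}=M_k$. So there are exact sequences
\begin{equation}\label{seq}
\begin{gathered}
0\to M_k\to M_K\oplus M_{K'}\to M_0\to 0,\\
0\to M_0\to M\to M/M_0\to 0.
\end{gathered}
\end{equation}
We write $P$ for the left module $\Z[D]$ and put $Q=P/P_0$. The groups $P_E$ and $P_0$ are right ideals, so for $M=P$ all the maps above are maps of right $D$-modules.

\begin{lemma}\label{basic}
For every $M$, the kernel and the cokernel of $f_M$ are killed by $q$. Moreover $P_F/P_k$ and $Q$ are infinite cyclic, and $f_P$ is $q$ times an isomorphism of right $D$-modules.
\end{lemma}
\begin{proof}
Let $\varepsilon:D\to\{\pm1\}$ be the character with kernel $G$. For every $x\in M$, both $x+\sigma x$ and $x+\sigma'x$ lie in $M_0$. Writing $g\in D$ as a word in $\sigma$ and $\sigma'$, we get
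\begin{equation}\label{cong}
gx\equiv\varepsilon(g)x\pmod{M_0}.
\end{equation}
Thus $qx$ is congruent to $N_Gx\in M_F$, and $q$ kills the cokernel. Next, $N_G$ maps $M_K$ and $M_{K'}$ into $M_k$. So for $x\in M_F\cap M_0$ we have $qx=N_Gx\in M_k$, and $q$ kills the kernel.

The linear map $\varepsilon:P\to\Z$ vanishes on $P_0=(1+\sigma)P+(1+\sigma')P$, and $Q$ is generated by the class of $1$, by (\ref{cong}). Hence $\varepsilon$ identifies $Q$ with $\Z$. The group $P_F/P_k=(\Z N_G\oplus\Z N_D)/\Z N_D$ is generated by $N_G$, and $\varepsilon(N_G)=q$. Therefore $q^{-1}f_P$ is an isomorphism, and it is equivariant because $f_P$ is.
\end{proof}

\begin{lemma}\label{index}
For $M=H_L$ we have $\ind(f_M)=u$. In particular $u$ involves only primes dividing $q$.
\end{lemma}
\begin{proof}
The cokernel of $f_M$ is $H_L/(H_F+H_K+H_{K'})$. Let $Z\subseteq M$ be the inverse image of $(\overline{M})^D$. By Lemma \ref{tors}, $Z_F$ contains the torsion of $M$, so
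$$Z/Z_F\cong(\overline{H_L})^D/(\overline{H_F})^\Delta .$$
We must therefore show that $|\Ker f_M|=|Z/Z_F|$.

The group $D$ acts trivially on $Z/Z_F$. Hence for $z\in Z$ we have $qz\equiv N_Gz\equiv 0$ and $2z\equiv(1+\sigma)z$ modulo $Z_F$. As $q$ is odd, the injection $Z_K/M_k\to Z/Z_F$ is thus bijective. The same holds with $K'$ in place of $K$.

Under the isomorphism $M_K/M_k\oplus M_{K'}/M_k\cong M_0/M_k$, the kernel of $f_M$ corresponds to the classes of pairs $(x,y)$ with $x+y\in M_F$. Such a class is killed by $q$, by Lemma \ref{basic}. So $qx,qy\in M_k$, and hence $x,y\in Z$. Thus $\Ker f_M$ is the kernel of the sum map
$$Z_K/M_k\oplus Z_{K'}/M_k\longrightarrow Z/Z_F .$$
This map is bijective on each summand, so its kernel has order $|Z/Z_F|$.
\end{proof}

The next lemma takes care of the primes not dividing $q$, and also allows us to enlarge $S$.

\begin{lemma}\label{split}
After tensoring with $\Z[1/q]$, the right $D$-modules $P\oplus P_k\oplus P_k$ and $P_F\oplus P_K\oplus P_{K'}$ become isomorphic.
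\end{lemma}
\begin{proof}
Invert $q$ and decompose both modules by the central idempotent $e=N_G/q$. Both $e$-parts equal $P_F\oplus P_k\oplus P_k$. Since $1-e$ kills $P_F$, $P_k$ and $Q$, the sequences (\ref{seq}) for $P$ show that the $(1-e)$-parts are isomorphic too.
\end{proof}

\begin{lemma}\label{change}
The left-hand side of Formula \ref{one} does not depend on $S$.
\end{lemma}
\begin{proof}
Let $v$ be a finite prime of $k$ and put $c_E=\prod_{w\mid v}(\mathrm{N}w^{m-1}-1)$, where $w$ runs over primes of $E$. By (C), it suffices to show that $c_Lc_k^2=c_Fc_Kc_{K'}$. Let $I$ and $\varphi$ be the inertia group and a Frobenius element of a prime of $L$ above $v$. The space $(P_E\otimes\Q)^I$ has a basis indexed by $\Gal(L/E)\backslash D/I$. The element $\varphi$ permutes this basis with one cycle for each $w$, whose length is the residue degree of $w$ over $v$. Therefore
$$c_E=\det\bigl(\mathrm{N}v^{m-1}-\varphi\bigm|(P_E\otimes\Q)^I\bigr),$$
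and Lemma \ref{split} gives the claim.
\end{proof}

\begin{proof}[Proof of Formula \ref{one}]
We fix a prime $\ell$ and compare $\ell$-parts. By Lemma \ref{change}, we may assume that $S$ contains the primes above $\ell$ and those which ramify in $L/k$. Then $D$ is a quotient of $\Gamma_k$. If $X$ is a right $D$-module, free of finite rank over $\Z$, we let $\Gamma_k$ act on it by $\gamma x=x\gamma^{-1}$ and put
$$\HH^j(X)=H^j(\Gamma_k,X\otimes\Z_\ell(m)).$$
A short exact sequence of such modules gives a long exact sequence. We have $\HH^0(X)=0$, because $\Gamma_L$ acts trivially on $X$ and has no nonzero invariants in $\Z_\ell(m)$. Now $P_E$ is the module of $\Z$-valued functions on $\Gal(L/E)\backslash D$. So Shapiro's lemma, (A) and (D) give
$$U_E:=\HH^1(P_E)=H_E\otimes\Z_\ell,\qquad A_E:=\HH^2(P_E)=H^2(\OO_E^S,\Z(m))\otimes\Z_\ell,$$
and the inclusions between the $P_E$ induce the restriction maps.

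If $\ell\nmid q$, apply $\HH^2$ to Lemma \ref{split}: the left-hand side of the formula has trivial $\ell$-part. So has the right-hand side, by Lemma \ref{index}. This covers $\ell=2$.

Suppose that $\ell\mid q$. Then $\ell$ is odd, so $\HH^3=0$ by (D). The sequences (\ref{seq}) for $P$ give exact sequences
\begin{gather*}
U_K\oplus U_{K'}\to\HH^1(P_0)\to A_k\to A_K\oplus A_{K'}\to\HH^2(P_0)\to0,\\
0\to\HH^1(P_0)\to U_L\to\HH^1(Q)\to\HH^2(P_0)\to A_L\to\HH^2(Q)\to0.
\end{gather*}
Consider the induced map $\nu:U_L/(U_K+U_{K'})\to\HH^1(Q)$. Its kernel is $\HH^1(P_0)/(U_K+U_{K'})$. Counting orders in the two sequences, we find
\begin{equation}\label{count}
|\Ker\nu|=\frac{|\HH^2(P_0)|\,|A_k|}{|A_K|^2},\qquad
|\Coker\nu|=\frac{|\HH^2(P_0)|\,|\HH^2(Q)|}{|A_L|}.
\end{equation}
Over $\Z_\ell$, left multiplication by $(1+\sigma)/2$ splits the inclusion $P_k\subseteq P_F$. Hence $\HH^1(P_F/P_k)=U_F/U_k$ and $|\HH^2(P_F/P_k)|=|A_F|/|A_k|$. Since $Q\cong P_F/P_k$ by Lemma \ref{basic}, the equalities (\ref{count}) give
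$$\ind(\nu)^{-1}=\frac{|A_L|\,|A_k|^2}{|A_F|\,|A_K|^2}.$$
On the other hand, the composite
$$U_F/U_k\xrightarrow{\ f_{U_L}\ }U_L/(U_K+U_{K'})\xrightarrow{\ \nu\ }\HH^1(Q)$$
is $\HH^1(f_P)$. By Lemma \ref{basic} it is $q$ times an isomorphism between finitely generated $\Z_\ell$-modules of rank $\alpha$. So $\ind(\nu)\ind(f_{U_L})$ is the $\ell$-part of $q^\alpha$. By Lemma \ref{index}, $\ind(f_{U_L})$ is the $\ell$-part of $u$. Thus $\ind(\nu)^{-1}$ is the $\ell$-part of $q^{-\alpha}u$, as required.
\end{proof}

\section{The regulator term}\label{reg}

We turn to Formula \ref{two}, beginning with the definition of $R_E$ (see \cite{Ne}). Let $V_E$ be the real vector space of functions
$$a:\mathrm{Hom}(E,\mathbb{C})\to(2\pi i)^{m-1}\R\qquad\text{with}\qquad a(\overline\beta)=\overline{a(\beta)}.$$
Let $\Lambda_E\subseteq V_E$ be the lattice of those with values in $(2\pi i)^{m-1}\Z$, and give $V_E$ the Haar measure for which $\Lambda_E$ has covolume $1$. The regulator map $\rho_E:H_E\to V_E$ is given by $\rho_E(x)(\beta)=r(\beta_*x)$, where $r$ is Beilinson's regulator for $\mathbb{C}$. By Borel's theorem it induces an isomorphism $H_E\otimes\R\cong V_E$, and $R_E$ is the covolume of its image.

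The group $D$ acts on $V=V_L$ and on $\Lambda=\Lambda_L$ by $(ga)(\beta)=a(\beta\circ g)$, and $\rho_L$ is equivariant. Pulling back functions identifies $V_E$ and $\Lambda_E$ with the $\Gal(L/E)$-invariants of $V$ and $\Lambda$, in agreement with the notation of Section \ref{class}. It also identifies $\rho_E$ with the restriction of $\rho_L$.

\begin{lemma}\label{lattice}
We have $\ind(f_\Lambda)=q^\alpha$.
\end{lemma}
\begin{proof}
The kernel and cokernel of $f_\Lambda$ have odd order, so we may invert $2$. The $(2\pi i)^{m-1}\Z[1/2]$-valued functions on the free $D$-set $\mathrm{Hom}(L,\mathbb{C})$ form a free $\Z[1/2][D]$-module. Its submodule $\Lambda[1/2]$ is the fixed part of an involution commuting with $D$, hence a direct summand. For $M=P[1/2]$, Lemma \ref{basic} shows that $M/M_0$ is torsion-free and that $f_M$ is injective with image $q(M/M_0)$. These properties pass to direct sums and direct summands, so they hold for $\Lambda[1/2]$. Since $\Lambda_F/\Lambda_k$ has rank $\alpha$ by Borel's theorem, the lemma follows.
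\end{proof}

If $B$ is a finitely generated abelian group and $B\otimes\R$ carries a Haar measure, we put $\vol(B)=\covol(\overline B)/|\tor B|$. Equivalently,
$$\vol(B)=\covol(B_1)/(B:B_1)$$
for any free subgroup $B_1$ of finite index. This description gives two rules.
\begin{itemize}
\item[(a)] If $0\to B'\to B\to B''\to0$ is exact and $B''\otimes\R$ carries the quotient measure, then $\vol(B)=\vol(B')\vol(B'')$. (Take for $B_1$ the span of $B'_1$ and of lifts of a basis of $B''_1$.)
\item[(b)] If $f:B\to B'$ induces an isomorphism over $\R$ which multiplies measures by $c$, then $\ind(f)=c\vol(B)/\vol(B')$. (Take $B'_1=f(B_1)$, which has index $\ind(f)(B:B_1)$ in $B'$.)
\end{itemize}

\begin{proof}[Proof of Formula \ref{two}]
Give $V_F/V_k$ the quotient measure, and give $V_0$ and $V/V_0$ the quotient measures defined by (\ref{seq}). By Lemma \ref{basic}, $f_V$ is an isomorphism. It multiplies measures by some constant $c$. Let $M$ be either $\Lambda$ or $H_L$, so that $M\otimes\R=V$ as $D$-modules. Rules (b) and (a) give
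$$\ind(f_M)=c\,\frac{\vol(M_F/M_k)}{\vol(M/M_0)}
=c\,\frac{\vol(M_F)\vol(M_K)\vol(M_{K'})}{\vol(M)\vol(M_k)^2}.$$
For $M=\Lambda$ all the volumes on the right are $1$, so $c=q^\alpha$ by Lemma \ref{lattice}. For $M=H_L$ we have $\vol(M_E)=R_E/w_E$, and Lemmas \ref{index} and \ref{tors} turn the equality into $u=q^\alpha R_FR_K^2/(R_LR_k^2)$.
\end{proof}

\noindent\textit{Remark.} The other customary normalizations multiply $R_E$ by $s^{r_1(E)}t^{r_2(E)}$, where $s,t$ are constants and $r_1(E)$, $r_2(E)$ count the real and complex places of $E$. This does not affect Formula \ref{two}. Indeed, $\dim V_L+2\dim V_k=\dim V_F+2\dim V_K$ because $f_V$ is an isomorphism, and $\dim V_E$ is $r_2(E)$ for even $m$ and $r_1(E)+r_2(E)$ for odd $m$.

\medskip
Formulas \ref{one} and \ref{two}, together with Lemma \ref{tors}, prove the theorem.

\begin{thebibliography}{NSW}
\small

\bibitem[Ba]{Ba} A. Bartel, \emph{On Brauer--Kuroda type relations of $S$-class numbers in dihedral extensions}, J. Reine Angew. Math. 668 (2012), 211--244.

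\bibitem[BS]{BS} A. Bartel and B. de Smit, \emph{Index formulae for integral Galois modules}, J. London Math. Soc. 88 (2013), 845--859; arXiv:1105.3876.

\bibitem[Bu]{Bu} D. Burns, \emph{On Artin formalism for the conjecture of Bloch and Kato}, Math. Res. Lett. 19 (2012), 1155--1169.

\bibitem[Ca1]{Ca1} L. Caputo, \emph{The Brauer--Kuroda formula for higher $S$-class numbers in dihedral extensions of number fields}, arXiv:1004.2961 (2010).

\bibitem[Ca2]{Ca2} L. Caputo, \emph{Regulator constants and cohomology}, arXiv:2603.01310 (2026).

\bibitem[CN]{CN} L. Caputo and F. A. E. Nuccio, \emph{Class number formula for dihedral extensions}, Glasg. Math. J. 62 (2020), 323--353; arXiv:1803.04064.

\bibitem[dS1]{dS1} B. de Smit, \emph{Brauer--Kuroda relations for $S$-class numbers}, Acta Arith. 98 (2001), 133--146.

\bibitem[dS2]{dS2} B. de Smit, \emph{An algebraic proof of Brauer's class number relations}, note, Universiteit Leiden, 2002.

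\bibitem[HK]{HK} F. Halter-Koch, \emph{Einheiten und Divisorenklassen in Galois'schen algebraischen Zahlk\"orpern mit Diedergruppe der Ordnung $2l$ f\"ur eine ungerade Primzahl $l$}, Acta Arith. 33 (1977).

\bibitem[Ka]{Ka} B. Kahn, \emph{Algebraic $K$-theory, algebraic cycles and arithmetic geometry}, in: Handbook of $K$-theory, Springer, 2005, 351--428.

\bibitem[Ko]{Ko} M. Kolster, \emph{$K$-theory and arithmetic}, in: Contemporary developments in algebraic $K$-theory, ICTP Lecture Notes XV, 2004.

\bibitem[Le]{Le} F. Lemmermeyer, \emph{Class groups of dihedral extensions}, Math. Nachr. 278 (2005), 679--691.

\bibitem[Ne]{Ne} J. Neukirch, \emph{The Beilinson conjecture for algebraic number fields}, in: Beilinson's conjectures on special values of $L$-functions, Academic Press, 1988, 193--247.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

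\bibitem[Po]{Po} L. Positselski, \emph{Galois cohomology of certain field extensions and the divisible case of the Milnor--Kato conjecture}, $K$-Theory 36 (2005), 33--50; arXiv:math/0209037.

\bibitem[So]{So} C. Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. 55 (1979), 251--295.

\bibitem[Ta]{Ta} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Mathematics 47, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
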